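% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}

\def\d{\delta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\one{{\bold 1}}

\magnification=1200
\tolerance=5000
\refstyle{A}

\topmatter
\title Spinor types from a single identity \endtitle

\abstract Galina, Kaplan and Saal determined which representations of the infinite-dimensional Clifford algebra carry a real or a quaternionic structure. We prove both criteria at once, by making four substitutions in one identity. The operators on the fibres are given by a formula, so neither the theory of decomposable operators nor a count of dimensions is needed. The standard forms and the basic examples follow in a few lines.
\endabstract
\endtopmatter

\document

\subhead Table of contents
\endsubhead

1. Introduction

2. Spinors as functions of zeroes and ones

3. Charge conjugations

4. Fock space and $L^2(\Bbb T)$

\subhead 1. Introduction
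\endsubhead

Let $V$ be a separable complex Hilbert space. A {\it spinor structure} on $V$ is a sequence $J_1,J_1',J_2,J_2',\dots$ of mutually anticommuting unitary operators of square $-I$, that is, a unitary representation of the Clifford algebra on countably many generators. For $\e=\pm1$, a {\it charge conjugation of sign $\e$} is an antilinear operator $S$ that commutes with all of them and satisfies
$$S^2=\e I,\qquad \|Sf\|=\|f\|.$$
If $\e=1$, the fixed vectors of $S$ make up an {\it invariant real form}, and every orthogonal representation on a separable real Hilbert space arises in this way. If $\e=-1$, then $S$ is an {\it invariant quaternionic structure}. One speaks accordingly of {\it real} or {\it quaternionic type}, and of {\it complex type} when there is no $S$ of either sign.

G\aa rding and Wightman [GW] realized all spinor structures on spaces of vector-valued functions on $\Bbb Z_2^\infty$, in terms of a measure $\mu$, a multiplicity function $\nu$ and a cocycle. Galina, Kaplan and Saal expressed the type through these parameters [GKS2, Theorems 3.2 and 3.10]. Their answer involves the flip $x\mapsto\check x$ that exchanges zeroes and ones: it must preserve $\nu$ and the class of $\mu$, and it must lift to antilinear maps $r(x)$ of the fibres, compatible with the cocycle. This is the theorem we prove, for arbitrary $\mu$ and for finite or infinite $\nu$.

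The argument sketched in [GKS2] is written out for $\e=1$ in [GKS1, Lemma 3.4 and Theorem 3.5], and has four stages. A lemma locates the support of $Sf$. The equivalence of $\mu$ with its flip $\check\mu$ is obtained by contradiction. The symmetry of $\nu$ comes from counting dimensions on its level sets. At this point the flip defines a unitary operator on $V$, and its product with $S$ is decomposed by quoting von Neumann's theorem on the commutant of the diagonal operators. A journal account appeared as [GKS3]; we have not examined its proofs, and our comparison is with [GKS1].

Here $r(x)$ is simply written down. With $\mu$ finite and $e_1,e_2,\dots$ the coordinate sections,
$$\frac{d\check\mu}{d\mu}(x)=|Se_1(x)|^2,\qquad\quad r(x)\,e_n(\check x)=\frac{Se_n(x)}{|Se_1(x)|}.$$
One identity justifies both formulas, and it takes the place of all four stages, the quoted theorem included. The symmetry of $\nu$ comes last and needs no work, since $S^2=\e I$ makes $r(x)$ invertible. {\it Beyond elementary integration, the only tool is the case of equality in Bessel's inequality.}

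The ingredients are old. The vectors $Se_n$ occur in the dimension count of [GKS1], where they serve only to reach a contradiction. Reading a map of fibres off the image of a frame is the classical way to prove uniqueness of spectral multiplicity; see [BS, Chapter 7] or [DT, Theorem 3.21]. Lemma 3.3 below is a variant of that result, and no novelty is claimed for it. We shorten the customary argument in two places: Bessel's equality replaces the passage through a dense subspace, and the relation $S^2=\e I$ replaces the proofs that the dimensions agree and that the maps are onto. The operators $Z_k,C_k$ of \S2 are those of Jordan and Wigner [JW].

The proof consists of the notation in \S2, Lemma 3.3 and the short computation after it. The rest of the paper draws consequences.

\subhead 2. Spinors as functions of zeroes and ones
\endsubhead

Let $X=\Bbb Z_2^\infty$ be the compact group of all sequences $x=(x_1,x_2,\dots)$ of $0$'s and $1$'s. Write $\d^k$ for the sequence whose only $1$ is in place $k$, and $\Delta$ for the subgroup that the $\d^k$ generate. Put $\one=(1,1,\dots)$ and $\check x=x+\one$.

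Fix a nonzero $\sigma$-finite Borel measure $\mu$ on $X$ and a measurable function $\nu\:X\to\{1,2,\dots,\infty\}$. Let $V_x\subset\ell^2$ be the closed span of the first $\nu(x)$ basis vectors, and
$$V=V(\mu,\nu)=\{f\in L^2(X,\mu;\ell^2):\ f(x)\in V_x\ \text{a.e.}\}.$$
By the Gram--Schmidt process, any direct integral of nonzero separable spaces over $X$ has this form. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\ell^2$, the latter linear in the first slot, and $\kappa v=\bar v$ for coordinatewise conjugation.

If $\mu'$ is equivalent to $\mu$, the unitary map $f\mapsto f\sqrt{d\mu/d\mu'}$ carries each operator defined below to its counterpart for $\mu'$. So we may and do {\it assume that $\mu$ is finite}. Then $V$ contains the {\it coordinate sections} $e_n$, where $e_n(x)$ is the $n$th basis vector if $n\le\nu(x)$, and $0$ otherwise. Note that $|e_1(x)|=1$ for all $x$.

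For $a\in X$ put $\mu_a(A)=\mu(A+a)$, and let $\check\mu=\mu_\one$, $\check\nu(x)=\nu(\check x)$. Suppose that $\mu_a$ is equivalent to $\mu$, and set $\rho_a=\sqrt{d\mu_a/d\mu}$. Let $u(x)\:V_{x+a}\to V_x$ be isometries, all linear or all antilinear, and not assumed to be onto. The family is {\it measurable} if $u(x)e_n(x+a)$ is measurable for each $n$. It then defines an isometry of $V$,
$$T(u,a)f(x)=\rho_a(x)\,u(x)f(x+a).$$
Applying $T(u,a)$ to the $e_n$ shows that it determines $u$ almost everywhere. By the chain rule $\rho_a(x)\rho_b(x+a)=\rho_{a+b}(x)$,
$$T(u,a)\,T(v,b)=T(w,a+b),\qquad w(x)=u(x)\,v(x+a).\tag 2.1$$

A {\it G\aa rding--Wightman triple} $(\mu,\nu,\Cal C)$ consists of a $\mu$ whose class is $\Delta$-invariant, a $\nu$ that is $\Delta$-invariant a.e., and measurable families of unitary operators $c_k(x)\:V_{x+\d^k}\to V_x$ satisfying, a.e.,
$$c_k(x)c_k(x+\d^k)=1,\qquad c_k(x)c_l(x+\d^k)=c_l(x)c_k(x+\d^l).\tag 2.2$$
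Let $Z_k$ be multiplication by $(-1)^{x_k}$ and let $C_k=T(c_k,\d^k)$. The spinor structure $V(\mu,\nu,\Cal C)$ is given by
$$J_k=-iZ_1\cdots Z_{k-1}C_k,\qquad J_k'=Z_1\cdots Z_kC_k,\tag 2.3$$
which is formula (2.3) of [GKS2]. Since $J_k'=iZ_kJ_k$ and $J_k^2=-I$, these equations can be inverted:
$$Z_k=iJ_k'J_k,\qquad C_k=iZ_1\cdots Z_{k-1}J_k.\tag 2.4$$

\subhead 3. Charge conjugations
\endsubhead

The cases $\e=1$ and $\e=-1$ of the following statement are Theorems 3.2 and 3.10 of [GKS2].

\proclaim{Theorem 3.1} A charge conjugation of sign $\e$ exists on $V(\mu,\nu,\Cal C)$ if and only if $\check\mu$ is equivalent to $\mu$, $\check\nu=\nu$ a.e., and some measurable family of antilinear isometries $r(x)\:V_{\check x}\to V_x$ satisfies
$$r(x)r(\check x)=\e,\qquad r(x)c_k(\check x)=(-1)^kc_k(x)r(x+\d^k)\tag 3.2$$
a.e.\ for every $k$. The charge conjugations of sign $\e$ are then exactly the operators $T(r,\one)$ given by such families.
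\endproclaim

In the lemma, no invariance of $\mu$ or $\nu$ is assumed.

\proclaim{Lemma 3.3} Let $a\in X$ and let $W$ be a linear isometry of $V(\mu,\nu)$ with $Z_kW=(-1)^{a_k}WZ_k$ for all $k$. Then $\mu_a$ is equivalent to $\mu$, and $W=T(u,a)$ for a measurable family of linear isometries $u(x)$.
\endproclaim

\demo{Proof} If $A\subset X$ is defined by prescribing finitely many coordinates, multiplication by its indicator $1_A$ is a product of operators $(I\pm Z_k)/2$. Hence $1_AW=W1_{A+a}$. As $W$ preserves inner products, for $f,g\in V$ we get
$$\int_A\langle Wf(x),Wg(x)\rangle\,d\mu(x)=\int_A\langle f(x+a),g(x+a)\rangle\,d\mu_a(x).$$
A finite complex measure on $X$ is determined by its values on such sets, so
$$\langle Wf(x),Wg(x)\rangle\,d\mu(x)=\langle f(x+a),g(x+a)\rangle\,d\mu_a(x).\tag 3.4$$
We now substitute four kinds of pairs for $(f,g)$.

{\it The pair $(e_1,e_1)$} gives $d\mu_a=|We_1|^2d\mu$. Thus $\mu(A)=0$ implies $\mu(A+a)=0$, and the converse follows on replacing $A$ by $A+a$. So $\mu_a$ is equivalent to $\mu$, and $\rho_a=|We_1|>0$ a.e.

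{\it The pairs $(e_m,e_n)$} show that, outside one null set, the vectors
$$u_n(x)=We_n(x)/\rho_a(x),\qquad n\le\nu(x+a),$$
are orthonormal in $V_x$. So $u(x)v=\sum_nv_nu_n(x)$ defines a measurable family of isometries $V_{x+a}\to V_x$.

{\it The pairs $(f,e_n)$}, for a fixed $f$ with coordinates $f_n$, show that for almost all $x$ the coefficients of $Wf(x)$ in this orthonormal system are $\rho_a(x)f_n(x+a)$.

{\it The pair $(f,f)$} shows that the squared moduli of these coefficients add up to $|Wf(x)|^2$. Equality therefore holds in Bessel's inequality, and
$$Wf(x)=\sum_n\rho_a(x)f_n(x+a)\,u_n(x)=T(u,a)f(x)$$
almost everywhere. \qed
\enddemo

\demo{Proof of Theorem 3.1} An antilinear operator anticommutes with $i$. So, by (2.3) and (2.4), an antilinear isometry $S$ is a charge conjugation of sign $\e$ if and only if, for all $k$,
$$SZ_k=-Z_kS,\qquad S^2=\e I,\qquad SC_k=(-1)^kC_kS.\tag 3.5$$

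If the first relation holds, the lemma applies to $Wf=S\bar f$ with $a=\one$. It shows that $\check\mu$ is equivalent to $\mu$ and that $S=T(r,\one)$, where $r(x)=u(x)\kappa$. Conversely, every $T(r,\one)$ satisfies the first relation, because $\check x_k=1-x_k$.

For $S=T(r,\one)$, the rule (2.1) turns the other two relations into the two equations (3.2). Finally, $r(x)r(\check x)=\e$ makes the isometry $r(x)\:V_{\check x}\to V_x$ onto, so $\nu(\check x)=\nu(x)$ a.e. \qed
\enddemo

{\it Remark 1.} The proof made no use of the theorem of [GW], that every spinor structure is equivalent to some $V(\mu,\nu,\Cal C)$. That theorem also follows from the lemma. For any spinor structure, (2.4) defines unitary involutions which all commute, except that $Z_k$ anticommutes with $C_k$. By the existence part of the spectral theorem [BS, Chapter 7], the $Z_k$ can be realized as the multiplications by $(-1)^{x_k}$ on some $V(\mu,\nu)$. The lemma with $a=\d^k$ shows that the class of $\mu$ is $\Delta$-invariant and that $C_k=T(c_k,\d^k)$. Then (2.1) yields (2.2), whose first equation makes $c_k(x)$ unitary and $\nu$ invariant.

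\smallskip

{\it Remark 2.} Theorem 3.1 contains the uniqueness of spectral multiplicity, so every proof of it must do the work of something like the lemma. To see this, embed a Cantor set $K$ in $X$ by repeating each of its binary coordinates, and also the digit $0$, in infinitely many fixed places. The sets $K+\d$ and $K+\one+\d$, for $\d\in\Delta$, are then pairwise disjoint. Let $\mu',\mu''$ be measures on $K$, and let $B\:V(\mu',\nu')\to V(\mu'',\nu'')$ be a unitary operator intertwining the multiplications. Place a copy of the first space over each $K+\d$ and one of the second over each $K+\one+\d$, and take $c_k=1$. Let $S$ map the copy over $K+\d$ to the copy over $K+\one+\d$ by $f\mapsto(-1)^{\sum k\d_k}B\bar f$, and map back by the inverse. Then (3.5) holds with $\e=1$, and the theorem says that $\mu'$ is equivalent to $\mu''$ and $\nu'=\nu''$ a.e.

\medskip

We turn to the standard forms, which are Theorems 3.7, 3.8, 3.13 and 3.14 of [GKS2]. All four come from the fact that the flip exchanges the halves $x_1=0$ and $x_1=1$ of $X$. For an operator $c$ on a fibre, write $\bar c=\kappa c\kappa$.

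\proclaim{Theorem 3.6} Suppose that $\check\mu$ is equivalent to $\mu$ and that, a.e., $\check\nu=\nu$ and
$$\overline{c_1(x)}=-\e\,c_1(\check x),\qquad \overline{c_k(x)}=(-1)^kc_k(\check x)\quad(k\ge2).\tag 3.7$$
Then
$$Sf(x)=\e^{x_1}\rho_\one(x)\,\overline{f(\check x)}$$
is a charge conjugation of sign $\e$ on $V(\mu,\nu,\Cal C)$. Every pair formed by a spinor structure and a charge conjugation of sign $\e$ is unitarily equivalent to one of these.
\endproclaim

\demo{Proof} For $r(x)=\e^{x_1}\kappa$, the first equation in (3.2) is automatic and the second is (3.7).

By Remark 1 and Theorem 3.1, an arbitrary pair may be taken to be $V(\mu,\nu,\Cal C)$ with $S=T(r,\one)$. Define unitary operators on the fibres by
$$h(x)=r(x)\kappa\quad\text{if } x_1=0,\qquad\quad h(x)=1\quad\text{if } x_1=1.$$
Conjugation by $T(h,0)$ fixes the $Z_k$ and replaces $c_k(x)$ by $h(x)^{-1}c_k(x)h(x+\d^k)$, again a solution of (2.2). It replaces $r(x)$ by $h(x)^{-1}r(x)h(\check x)$. This is $\kappa$ when $x_1=0$, and $r(x)r(\check x)\kappa=\e\kappa$ when $x_1=1$. \qed
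\enddemo

\subhead 4. Fock space and $L^2(\Bbb T)$
\endsubhead

We finish by recovering the types of the examples in [GKS2]. The Fock representation has $\nu=1$, $c_k=1$, and $\mu$ equivalent to the counting measure of $\Delta$.

\proclaim{Corollary 4.1} The Fock representation is of complex type, and so is every irreducible $V(\mu,\nu,\Cal C)$ with $\mu$ discrete.
\endproclaim

\demo{Proof} We argue as in [GKS1]. The indicator of a coset of $\Delta$ commutes with the operators (2.3), so in both cases $\mu$ is carried by one coset. Since $\one\notin\Delta$, the measure $\check\mu$ is carried by a different one. \qed
\enddemo

Now let $\mu$ be the Haar measure $\mu_X$ and let $\nu=1$. Binary expansion identifies $V$ with $L^2(\Bbb T)$, and the Walsh functions $\phi_\alpha(x)=(-1)^{\sum\alpha_kx_k}$, $\alpha\in\Delta$, form an orthonormal basis.

\proclaim{Corollary 4.2} Every $V(\mu_X,1,\Cal C)$ is irreducible. Suppose that for some $b\in X$
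$$\overline{c_k(\check x)}=(-1)^{k+b_k}c_k(x)$$
a.e.\ for all $k$. Then the type is real, quaternionic or complex according as the number of $1$'s in $b$ is even, odd or infinite.
\endproclaim

\demo{Proof} Let $\theta\in L^2(X)$ satisfy $\theta(x+\d^k)=(-1)^{b_k}\theta(x)$ for all $k$. Its Walsh coefficient at $\alpha$ vanishes unless $\alpha=b$. So $\theta$ is a multiple of $\phi_b$ if $b\in\Delta$, and is zero otherwise.

The reflection in a closed invariant subspace commutes with the $Z_k$ and $C_k$. By Lemma 3.3 with $a=0$, it is multiplication by a function, which must be $\Delta$-invariant. By the case $b=0$ above, this function is constant. This proves irreducibility.

Next write $r(x)=\theta(x)\kappa$ with $|\theta|=1$. The second equation in (3.2) is the equation for $\theta$ just solved. It has no solution of modulus one if $b\notin\Delta$. If $b\in\Delta$, the solutions give $r(x)r(\check x)=\phi_b(x)\phi_b(\check x)=(-1)^{\sum b_k}$. \qed
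\enddemo

\underbar{Examples:} Von Neumann's tensor products have $c_k(x)=\omega_k^{(-1)^{x_k}}$ with $|\omega_k|=1$. Here $b=(1,0,1,0,\dots)$, so they are of complex type.

The dyadic representations have $c_k=\phi_{\g^k}$, where the $\g^k\in\Delta$ are the rows of a symmetric matrix over $\Bbb Z_2$ with zero diagonal. Here $b_k\equiv k+\sum_j\g^k_j$ modulo $2$, which settles the type for every such matrix. The classes $\Gamma_1$ and $\Gamma_{-1}$ of [GKS2] are the cases $b=0$ and $b=\d^1$. For instance, the adjacency matrix of the pairs $\{1,3\},\{5,7\},\dots$ gives real type, and that of $\{3,5\},\{7,9\},\dots$ gives quaternionic type.

The same computation applies to $2m$ generators, with $X=\Delta=\Bbb Z_2^m$ and $c_k=1$. Then $b=(1,0,1,\dots)$ has $\lceil m/2\rceil$ ones, and we find the classical rule: real type for $m\equiv0,3$ modulo $4$, quaternionic type for $m\equiv1,2$.

\medskip

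Finally, an irreducible spinor structure that is not of real type stays irreducible over $\Bbb R$, which is how Corollaries 3.4 and 3.5 of [GKS2] are phrased. We recall the standard reason. Let $R$ be the orthogonal reflection in a closed invariant real subspace. Its $\Bbb C$-linear part is self-adjoint and commutes with the representation, so it is a real scalar $t$ by Schur's lemma. Write $R=tI+R'$ with $R'$ antilinear. The antilinear part of the equation $R^2=I$ is $2tR'=0$. Hence either $R=\pm I$, or $R$ is a charge conjugation of sign $1$.

\Refs
\widestnumber\key{GKS3}

\ref\key BS \by M. S. Birman and M. Z. Solomjak
\book Spectral Theory of Self-Adjoint Operators in Hilbert Space
\publ Reidel \publaddr Dordrecht \yr 1987 \endref

\ref\key DT \by B. Dittrich and T. Thiemann
\paper Testing the Master Constraint Programme for Loop Quantum Gravity I. General Framework
\paperinfo arXiv:gr-qc/0411138 \endref

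\ref\key GKS1 \by E. Galina, A. Kaplan and L. Saal
\paper Split Clifford modules over a Hilbert space
\paperinfo arXiv:math/0204117 \yr 2002 \endref

\ref\key GKS2 \bysame
\paper Reality of non-Fock spinors
\paperinfo arXiv:math/0301263 \yr 2003 \endref

\ref\key GKS3 \bysame
\paper Spinor types in infinite dimensions
\jour J. Lie Theory \vol 15 \yr 2005 \pages 457--495 \endref

\ref\key GW \by L. G\aa rding and A. Wightman
\paper Representations of the anticommutation relations
\jour Proc. Nat. Acad. Sci. U.S.A. \vol 40 \yr 1954 \pages 617--621 \endref

\ref\key JW \by P. Jordan and E. Wigner
\paper \"Uber das Paulische \"Aquivalenzverbot
\jour Z. Phys. \vol 47 \yr 1928 \pages 631--651 \endref

\endRefs
\enddocument
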